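\documentclass[10pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\U}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\uj}{\mathfrak u_J}
\newcommand{\lj}{\mathfrak l_J}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WJ}{{}^JW}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Kostant's theorem by reduction to rank one]
{Kostant's theorem for quantum groups\\ by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

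\begin{abstract}
The University of Georgia VIGRE Algebra Group showed that Kostant's
formula for the cohomology of a nilradical holds for quantum groups, at
a generic parameter and also at a root of unity of odd order
$l\ge h-1$ for highest weights in the closure of the bottom alcove. We
give a short proof that treats both cases, and all parabolic
subalgebras, at once. It rests on the PBW basis and on quantum
$\mathfrak{sl}_2$, and follows the pattern of Demazure's proof of Bott's
theorem. It uses no central characters, linkage principle or Euler
characteristics, and it does not assume the classical theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix a complex semisimple Lie algebra $\g$ and a set $J$ of simple roots,
and write $\lj\oplus\uj$ for the corresponding parabolic subalgebra.
Kostant \cite{Ko} computed the cohomology of $\uj$ with coefficients in
a finite dimensional simple $\g$-module. Later proofs include
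\cite{Ar,CO,UGA1}, and versions in prime characteristic are due to
Friedlander and Parshall \cite{FP} and to Polo and Tilouine \cite{PT}.
The quantum form of his formula is
\begin{equation}\label{E:main}
\opH^n(\U_q(\uj),L^q(\mu))\cong
\bigoplus_{\substack{w\in\WJ\\ \ell(w)=n}}L_J^q(w\cdot\mu).
\end{equation}
For generic $q$, Malikov \cite{M} obtained it for the Borel subalgebra
of $\mathfrak{sl}_n$; see Heckenberger and Kolb \cite{HK} for the
related BGG resolutions in general type. The University of Georgia VIGRE
Algebra Group \cite[Theorems 5.2.1 and 6.4.1]{UGA2} proved
\eqref{E:main} for all $\g$ and $J$ in two cases: when $q$ is generic,
and when $q$ has odd order $l\ge h-1$ and $\mu$ lies in the closure of
the bottom alcove.

Their argument bounds the cohomology from above by linkage in a quantum
parabolic category $\mathcal O$, and from below by comparing Euler
characteristics with the classical theorem. At a root of unity it needs
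a second linkage argument, for the graded small quantum group, together
with a spectral sequence for a central subalgebra and weight estimates
from \cite{UGA1}.

In this paper we prove both theorems by one direct argument. Take first
$J=\varnothing$. For each simple root $\alpha$, the positive part of the
quantum group is obtained from a subalgebra $B$ by adjoining the single
variable $E_\alpha$. Its cohomology is therefore made up of the kernel
and cokernel of $E_\alpha$ on the cohomology of $B$, which is a module
for quantum $\mathfrak{sl}_2$. It follows that reflecting a weight
shifts the cohomological degree by one. Since there is no cohomology
above the number of positive roots, this determines everything. The same
computation for $\lj$ then yields complete reducibility and the
parabolic case. At a root of unity one only has to check that the
$\mathfrak{sl}_2$-strings that occur have length at most $l$.

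The idea of reflecting until one passes the top degree is Demazure's
\cite{De}. Its forms for the bottom alcove and for quantum induction
functors can be found in \cite[II.5]{Jan2} and \cite{APW}. Sawin and
Whitehead \cite[Section 6]{SW} use the $\mathfrak{sl}_2$ attached to a
simple root to prove the classical formula for $J=\varnothing$ and
trivial coefficients; their quantum results concern Nichols algebras.
The comparison of the Borel and parabolic cases is the usual one of
Hochschild and Serre \cite{HS}. What we add is a way to run this argument
on the De Concini--Kac algebra itself, using a class of modules that is
preserved by passage to cohomology.

\subsection{}
Section~\ref{S:QG} fixes notation and states the PBW theorem.
Section~\ref{S:Coh} derives from it a bound on the weights of the
cohomology and a long exact sequence. In Section~\ref{S:Small} we define
small modules and prove the reflection rule. Section~\ref{S:Kostant}
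proves Kostant's formula for all small simple modules, which includes
the generic case (Theorem~\ref{T:generic}). In Section~\ref{S:Roots} we
check that the simple modules of the closed bottom alcove are small, and
obtain the root of unity case (Theorem~\ref{T:root}).

\section{Quantum Groups}\label{S:QG}

\subsection{}
Write $\Delta\subseteq\Phi^+\subset\Phi$ for the simple roots, positive
roots and roots of $\g$, in a Euclidean space $\mathbb E$ where the short
roots of each simple factor have $\ip\alpha\alpha=2$. Let $X\supset X^+$
be the integral and dominant integral weights, $\rho$ the half sum of the
positive roots, and $W$ the Weyl group, with length function $\ell$ and
dot action $w\cdot\lambda=w(\lambda+\rho)-\rho$. A subset
$I\subseteq\Delta$ has root system $\Phi_I$, Weyl group $W_I$ and
dominant weights
$X_I^+=\{\lambda\in X:\ip\lambda{\alpha^\vee}\ge0\text{ for all }
\alpha\in I\}$. The shortest representatives of the cosets
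$W_J\backslash W$ form the set
$\WJ=\{w\in W:w^{-1}(J)\subseteq\Phi^+\}$. Thus, for $\mu\in X^+$,
\begin{equation}\label{E:coset}
w\cdot\mu\in X_J^+\iff w\in\WJ .
\end{equation}

\subsection{}\label{SS:modules}
Let $k$ be a field of characteristic zero and let $q\in k^\times$ have
multiplicative order $l$. We allow two cases. Either $l=\infty$, and $q$
is called \emph{generic}; or, as in \cite{UGA2}, $l>1$ is odd, and is
prime to $3$ if $\g$ has a factor of type $G_2$. Put
$q_\alpha=q^{\ip\alpha\alpha/2}$ and
$[j]_\alpha=(q_\alpha^j-q_\alpha^{-j})/(q_\alpha-q_\alpha^{-1})$. In
both cases
\begin{equation}\label{E:nonzero}
[j]_\alpha\ne0\quad\text{for }0<|j|<l .
\end{equation}

Let $\U=\U_q(\g)$ be the De Concini--Kac quantized enveloping algebra
over $k$ \cite{DK}. Its generators $E_\alpha,F_\alpha,K_\alpha^{\pm1}$
$(\alpha\in\Delta)$ have weights $\alpha,-\alpha,0$ and satisfy the
relations of \cite[4.3]{Jan1}. In particular
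$[E_\alpha,F_\beta]=\delta_{\alpha\beta}(K_\alpha-K_\alpha^{-1})/
(q_\alpha-q_\alpha^{-1})$. Let $\U^0$ be the subalgebra generated by all
the $K_\alpha^{\pm1}$. For $I\subseteq\Delta$, let $N_I$ and $N_I^-$ be
generated by the $E_\alpha$ and by the $F_\alpha$ with $\alpha\in I$.
Together with $\U^0$ they generate the Levi subalgebra
$\U_I=\U_q(\mathfrak l_I)$. For a graded subalgebra $A\subseteq N_I$ we
write $A_+$ for its augmentation ideal, and $M^A$ for the vectors of a
module $M$ killed by $A_+$.

A \emph{weight module} for $\U_I$ is an $X$-graded module
$M=\bigoplus M_\lambda$ in which $K_\alpha$ acts on $M_\lambda$ by
$q^{\ip\lambda\alpha}$. Submodules and homomorphisms of weight modules
are understood to be graded. When $l<\infty$ the elements $K_\alpha^l-1$
act as zero on weight modules, so it makes no difference whether they are
factored out of $\U$.

A finite dimensional simple weight module $L$ contains nonzero weight
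vectors in $L^{N_I}$, and each such vector $v$ satisfies $L=N_I^-v$.
Hence $L^{N_I}$ is a line. Its weight $\lambda$ determines $L$, as the
simple quotient of a Verma module, and we write $L=L_I(\lambda)$.

\subsection{Levi and Parabolic Subalgebras}\label{SS:PBW}
Choose a reduced expression $s_{\beta_1}\cdots s_{\beta_m}$ for the
longest element of $W_I$. It lists $\Phi_I^+$ as
$\gamma_i=s_{\beta_1}\cdots s_{\beta_{i-1}}(\beta_i)$, and Lusztig's
automorphisms give root vectors
$x_i=T_{\beta_1}\cdots T_{\beta_{i-1}}(E_{\beta_i})\in N_I$ of weight
$\gamma_i$. We use the PBW theorem in the following form.
\begin{enumerate}
\item[(P1)] Multiplication $N_I^-\otimes\U^0\otimes N_I\to\U_I$ is
bijective.
\item[(P2)] The ordered monomials $x_1^{a_1}\cdots x_m^{a_m}$ form a
basis of $N_I$.
\item[(P3)] For $i<j$ there is a power $c$ of $q$ such that
$x_jx_i-c\,x_ix_j$ is a linear combination of ordered monomials in
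$x_{i+1},\dots,x_{j-1}$.
\end{enumerate}
These results are due to Lusztig \cite{Lu} and to Levendorskii and
Soibelman \cite{LS}. For the De Concini--Kac form see
\cite[Section 2.2]{DKP} and \cite[Section 2.3]{LTV}. They are stated
there for $I=\Delta$; for general $I$, extend the reduced expression and
compare weights.

Let $R_i$ be the span of the ordered monomials in $x_i,\dots,x_m$, so
that $R_1=N_I$ and $R_{m+1}=k$. If $B=R_{i+1}$ is a subalgebra, then (P3)
and induction on the length of a monomial give
\begin{equation}\label{E:ore}
B_+x_i\subseteq x_iB_++B_+ .
\end{equation}
Hence $R_i=\bigoplus_{a\ge0}x_i^aB$ is a subalgebra as well. By
descending induction this applies to every $i$.

For $J\subseteq I$, choose the reduced expression to begin with one for
the longest element of $W_J$, and put $N_{I,J}=R_{|\Phi_J^+|+1}$. The
root vectors of $N_{I,J}$ have the weights
$\Phi_I^+\smallsetminus\Phi_J^+$, and multiplication
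$N_J\otimes N_{I,J}\to N_I$ is bijective. The quantum nilradical is
$\U_q(\uj)=N_{\Delta,J}$.

Thus $\uj$ kills highest weight vectors, as \eqref{E:main} requires in
degree zero. In \cite{BNPP,UGA2} the algebra is written with negative
root vectors. The automorphism $E_\alpha\leftrightarrow F_\alpha$,
$K_\alpha\mapsto K_\alpha^{-1}$ exchanges the two versions
(cf.\ \cite[8.14]{Jan1}), and turns each highest weight $\lambda$ in our
formulas into the lowest weight $-\lambda$.

\section{Cohomology}\label{S:Coh}

\subsection{A Free Resolution}
Let $A=R_i$ and $B=R_{i+1}$, and write $k_\gamma$ for the trivial module
placed in weight $\gamma$. The classes of the powers of $x_i$ form a
basis of $A\otimes_Bk=A/AB_+$. By \eqref{E:ore}, right multiplication by
$x_i$ is well defined on this module. We obtain an exact sequence of
graded $A$-modules
\begin{equation}\label{E:ses}
0\longrightarrow A\otimes_Bk_{\gamma_i}\xrightarrow{\ \cdot x_i\ }
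A\otimes_Bk\longrightarrow k\longrightarrow0 .
\end{equation}
Its first consequence is a known weight bound
(cf.\ \cite[Section 2.9]{BNPP}). For a set $S$ of roots, let
$\sigma(S)$ denote their sum.

\begin{lem}\label{L:res}
The $R_i$-module $k$ has a graded free resolution whose $n$th term has
one generator of weight $\sigma(S)$ for each $n$-element subset $S$ of
$\{\gamma_i,\dots,\gamma_m\}$.
\end{lem}

\begin{proof}
This is clear for $R_{m+1}=k$. Let $P_\bullet$ be such a resolution over
$B$. Since $A$ is a free right $B$-module, $A\otimes_BP_\bullet$ resolves
$A\otimes_Bk$, and its shift by $\gamma_i$ resolves
$A\otimes_Bk_{\gamma_i}$. Lift the first map of \eqref{E:ses} to these
resolutions and take the mapping cone.
\end{proof}

The terms of this resolution are finitely generated. So for a graded
module $M$ the space $\opH^n(R_i,M)=\Ext^n_{R_i}(k,M)$ is graded, and it
can also be computed from an injective resolution in the category of
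graded modules. Applying $\Hom_{R_i}(-,M)$ to the free resolution gives
the following.

\begin{cor}\label{C:bound}
Let $J\subseteq I$ and let $M$ be a finite dimensional weight
$\U_I$-module. Then $\opH^n(N_{I,J},M)$ is finite dimensional, and its
weights have the form $\lambda-\sigma(S)$, where $\lambda$ is a weight of
$M$ and $S\subseteq\Phi_I^+\smallsetminus\Phi_J^+$ has $n$ elements. In
particular $\opH^n(N_I,M)=0$ for $n>|\Phi_I^+|$.
\end{cor}

\subsection{The Action of the Levi Subalgebra}
Weight $\U_I$-modules form a Grothendieck category, so there are enough
injectives.

\begin{lem}\label{L:inj}
Let $J\subseteq I$ and let $Y$ be an injective weight $\U_I$-module.
\begin{itemize}
\item[(a)] $Y$ is injective as a graded module over each $R_i$.
\item[(b)] $Y^{N_{I,J}}$ is a $\U_J$-submodule of $Y$, and it is
injective as a graded $N_J$-module.
\end{itemize}
\end{lem}

\begin{proof}
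(a) A graded $R_i$-module is the same thing as a weight module for
$\U^0R_i$. By (P1) and (P2), $\U_I$ is a free right $\U^0R_i$-module. So
restriction has an exact left adjoint and preserves injectives.

(b) Let $\m\subset N_I$ be the sum of the weight spaces whose weights lie
outside $\Z J$. It is the two-sided ideal spanned by those words in the
$E_\beta$ that contain a letter with $\beta\notin J$, and $N_I/\m=N_J$.
By (P2) we have $\m=N_J(N_{I,J})_+$, so $Y^{N_{I,J}}$ is the annihilator
of $\m$ in $Y$. It is therefore graded and $N_J$-stable, and by (a) it is
injective over $N_I/\m$. For $\alpha\in J$, commuting $F_\alpha$ past a
word deletes only letters $E_\alpha$. Hence
$[F_\alpha,\m]\subseteq\U^0\m$, and the annihilator is $F_\alpha$-stable.
\end{proof}

Let $M\to Y^\bullet$ be an injective resolution of a weight
$\U_I$-module. By the lemma, $\opH^\bullet(N_{I,J},M)$ is the cohomology
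of the complex $(Y^\bullet)^{N_{I,J}}$ of weight $\U_J$-modules. This is
the usual action of $\U_J$ on cohomology. Indeed, by the universal
property of derived functors, only one action is natural in $M$, commutes
with connecting homomorphisms, and is the obvious one in degree zero.

Now take $J=\{\alpha\}$, so that $x_1=E_\alpha$ and
$R_2=N_{I,\{\alpha\}}$. Applying $\Hom_{N_I}(-,Y^\bullet)$ to
\eqref{E:ses} with $i=1$ gives an exact sequence of complexes
\[
0\longrightarrow(Y^\bullet)^{N_I}\longrightarrow(Y^\bullet)^{R_2}
\xrightarrow{\ E_\alpha\ }(Y^\bullet)^{R_2}\longrightarrow0 .
\]
Writing $C^n=\opH^n(N_{I,\{\alpha\}},M)$, we obtain for each $\nu\in X$ an
exact sequence
\begin{equation}\label{E:les}
C^{n-1}_\nu\xrightarrow{E_\alpha}C^{n-1}_{\nu+\alpha}\longrightarrow
\opH^n(N_I,M)_\nu\longrightarrow
C^n_\nu\xrightarrow{E_\alpha}C^n_{\nu+\alpha}.
\end{equation}

\section{Small Modules}\label{S:Small}

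\subsection{}
For $\beta\in\Phi_I$ put
$c_I(\beta)=\frac12\sum_{\gamma\in\Phi_I^+}|\ip\gamma{\beta^\vee}|$, and
let
\[
\Omega_I=\{\lambda\in\mathbb E:\
|\ip\lambda{\beta^\vee}|+c_I(\beta)\le l\ \text{ for all }
\beta\in\Phi_I\}.
\]
The function $c_I$ is $W_I$-invariant, so $\Omega_I$ is convex and
$W_I$-stable. Also $c_I(\beta)\ge1$, so
$|\ip\lambda{\beta^\vee}|\le l-1$ on $\Omega_I$.

\begin{defn}
A weight $\U_I$-module is \emph{small} if it is finite dimensional and
its weights lie in $\Omega_I$.
\end{defn}

For generic $q$ this just means finite dimensional. For $l<\infty$ it is
a form of the $p$-smallness condition of \cite{PT}.

\begin{lem}\label{L:inherit}
If $M$ is a small $\U_I$-module and $J\subseteq I$, then each
$\opH^n(N_{I,J},M)$ is a small $\U_J$-module.
\end{lem}

\begin{proof}
Let $\beta\in\Phi_J$. The reflection $s_\beta$ permutes
$\Psi=\Phi_I^+\smallsetminus\Phi_J^+$, so the integers
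$\ip\gamma{\beta^\vee}$, $\gamma\in\Psi$, add up to zero. Therefore, for
any $S\subseteq\Psi$,
\[
|\ip{\sigma(S)}{\beta^\vee}|\le
\tfrac12\sum_{\gamma\in\Psi}|\ip\gamma{\beta^\vee}|
=c_I(\beta)-c_J(\beta).
\]
Hence $\lambda\in\Omega_I$ implies $\lambda-\sigma(S)\in\Omega_J$. Now
apply Corollary~\ref{C:bound}.
\end{proof}

\subsection{Rank One}
Small modules in rank one behave as they do for $\mathfrak{sl}_2$.

\begin{lem}\label{L:sl2}
Let $C$ be a small $\U_{\{\alpha\}}$-module and $\lambda\in X$. Then
$\dim C_\lambda=\dim C_{s_\alpha\lambda}$. The map
$E_\alpha\colon C_\lambda\to C_{\lambda+\alpha}$ is surjective if
$\ip\lambda{\alpha^\vee}\ge-1$, and injective if
$\ip\lambda{\alpha^\vee}\le-1$.
\end{lem}

\begin{proof}
All three properties pass to extensions, so we may assume that $C$ is
simple. Then $C$ has a basis $v,F_\alpha v,\dots,F_\alpha^rv$, where $v$
has some weight $\eta$ and $E_\alpha v=F_\alpha^{r+1}v=0$. With
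$a=\ip\eta{\alpha^\vee}$, the commutation relation gives
\begin{equation}\label{E:string}
E_\alpha F_\alpha^jv=[j]_\alpha[a+1-j]_\alpha F_\alpha^{j-1}v .
\end{equation}
Taking $j=r+1$ shows that $[r+1]_\alpha[a-r]_\alpha=0$. By smallness,
$|a|$ and $|a-2r|$ are at most $l-1$, and hence so are $r$ and $|a-r|$.
By \eqref{E:nonzero}, either $a=r$ or $r=l-1$, and the latter also forces
$a=l-1=r$.

So the weights of $C$ are $\eta,\eta-\alpha,\dots,s_\alpha\eta$, and the
coefficients in \eqref{E:string} are nonzero for $1\le j\le r$.
Injectivity fails only at $\lambda=\eta$, where
$\ip\lambda{\alpha^\vee}=r\ge0$. Surjectivity fails only at
$\lambda=s_\alpha\eta-\alpha$, where $\ip\lambda{\alpha^\vee}=-r-2\le-2$.
\end{proof}

\subsection{The Reflection Rule}
For a small $\U_I$-module $M$ and $n\in\Z$, put
$b^n(\nu)=\dim\opH^n(N_I,M)_\nu$. This is zero for $n<0$.

\begin{prop}\label{P:reflect}
If $\alpha\in I$ and $\ip{\nu+\rho}{\alpha^\vee}\ge0$, then
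$b^{n+1}(s_\alpha\cdot\nu)=b^n(\nu)$ for all $n\in\Z$.
\end{prop}

\begin{proof}
The modules $C^n$ in \eqref{E:les} are small by Lemma~\ref{L:inherit}, so
Lemma~\ref{L:sl2} applies to them. Put
$\nu'=s_\alpha\cdot\nu=s_\alpha(\nu+\alpha)$. Since
$\ip\nu{\alpha^\vee}\ge-1$ and $\ip{\nu'}{\alpha^\vee}\le-1$, the maps
$E_\alpha$ in \eqref{E:les} are surjective for $\nu$ and injective for
$\nu'$. Hence
\[
b^n(\nu)=\dim C^n_\nu-\dim C^n_{\nu+\alpha},\qquad
b^{n+1}(\nu')=\dim C^n_{\nu'+\alpha}-\dim C^n_{\nu'} .
\]
These are equal, because $s_\alpha$ sends $\nu$ to $\nu'+\alpha$ and
$\nu+\alpha$ to $\nu'$.
\end{proof}

\section{Kostant's Theorem}\label{S:Kostant}

\subsection{}
We first treat the Borel subalgebra of an arbitrary Levi subalgebra.

\begin{thm}\label{T:borel}
If $M$ is a small $\U_I$-module, then
\[
\ch\opH^n(N_I,M)=\sum_{\nu\in X_I^+}\
\sum_{\substack{w\in W_I\\ \ell(w)=n}}
\dim(M^{N_I})_\nu\;e^{w\cdot\nu}.
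\]
In particular, the weights of $M^{N_I}$ lie in $X_I^+$, and
$\opH^n(N_I,M)_\nu=0$ for $n>0$ and $\nu\in X_I^+$.
\end{thm}

\begin{proof}
Every dot orbit of $W_I$ in $X$ contains a weight $\nu$ with
$\ip{\nu+\rho}{\alpha^\vee}\ge0$ for all $\alpha\in I$. Fix such a $\nu$.
If $w\in W_I$, $\alpha\in I$ and $\ell(s_\alpha w)>\ell(w)$, then
$w^{-1}\alpha\in\Phi_I^+$, so $\ip{w\cdot\nu+\rho}{\alpha^\vee}\ge0$.
Proposition~\ref{P:reflect} and induction on $\ell(w)$ give
\begin{equation}\label{E:shift}
b^{n+\ell(w)}(w\cdot\nu)=b^n(\nu)\qquad(w\in W_I,\ n\in\Z).
\end{equation}
Take for $w$ the longest element, of length $|\Phi_I^+|$. By
Corollary~\ref{C:bound} we get $b^n(\nu)=0$ for all $n>0$.

If $\nu\notin X_I^+$, then $s_\alpha\cdot\nu=\nu$ for some $\alpha\in I$.
In that case $b^0(\nu)=b^1(\nu)=0$, and the orbit contributes nothing. If
$\nu\in X_I^+$, the weights $w\cdot\nu$ are distinct. By \eqref{E:shift},
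$w\cdot\nu$ occurs only in degree $\ell(w)$, with multiplicity
$b^0(\nu)=\dim(M^{N_I})_\nu$.
\end{proof}

\subsection{}
Complete reducibility is a consequence of this computation.

\begin{cor}\label{C:ss}
Every small $\U_I$-module $M$ is semisimple. The multiplicity of
$L_I(\nu)$ in $M$ is $\dim(M^{N_I})_\nu$.
\end{cor}

\begin{proof}
The functor $M\mapsto M^{N_I}$ is exact on small modules. Indeed, by
Theorem~\ref{T:borel}, $\opH^1$ vanishes in weights belonging to $X_I^+$
and $\opH^0$ vanishes in all other weights. A simple module has a single
line of invariants, so $M$ has length $\dim M^{N_I}$.

The antiautomorphism that exchanges $E_\alpha$ with $F_\alpha$ and fixes
$K_\alpha$ makes $M^*$ a weight module with the same weights and the same
length as $M$. Its invariants are dual to
$M/\sum_{\alpha\in I}F_\alpha M$. So the length of a small module is also
the dimension of this quotient.

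Apply this to the submodule $N_I^-v$ generated by a nonzero weight vector
$v\in M^{N_I}$. The quotient is spanned by $v$, so the submodule is
simple. Thus the socle of $M$ contains $M^{N_I}$. It therefore has the
same length as $M$, and equals $M$. The multiplicities follow.
\end{proof}

\subsection{}
We now pass to an arbitrary parabolic subalgebra.

\begin{thm}\label{T:small}
Let $V$ be a small simple $\U$-module with highest weight $\mu$, and let
$J\subseteq\Delta$. There is an isomorphism of small $\U_J$-modules
\[
\opH^n(\U_q(\uj),V)\cong
\bigoplus_{\substack{w\in\WJ\\ \ell(w)=n}}L_J(w\cdot\mu).
\]
\end{thm}

\begin{proof}
Put $C^n=\opH^n(\U_q(\uj),V)$. This module is small by
Lemma~\ref{L:inherit}. By Corollary~\ref{C:ss} it is semisimple, and it
remains to compute $(C^n)^{N_J}_\nu$ for $\nu\in X_J^+$. We claim that
\begin{equation}\label{E:compare}
(C^n)^{N_J}_\nu\cong\opH^n(N_\Delta,V)_\nu .
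\end{equation}

Let $V\to Y^\bullet$ be an injective resolution, let
$D^\bullet=(Y^\bullet)^{\U_q(\uj)}$, and let $\Gamma$ be the functor
$(-)^{N_J}_\nu$ on graded $N_J$-modules. Then
$\Gamma D^\bullet=(Y^\bullet)^{N_\Delta}_\nu$, so \eqref{E:compare} says
that $\Gamma$ commutes with taking the cohomology of $D^\bullet$. Each
$D^n$ is $\Gamma$-acyclic by Lemma~\ref{L:inj}(b), and each $C^n$ is
$\Gamma$-acyclic by Theorem~\ref{T:borel} with $I=J$. Let $Z^n$ and $B^n$
be the cocycles and coboundaries of $D^\bullet$. Starting from $B^0=0$,
the exact sequences
\[
0\to B^n\to Z^n\to C^n\to0,\qquad 0\to Z^n\to D^n\to B^{n+1}\to0
\]
show inductively that all $Z^n$ and $B^n$ are $\Gamma$-acyclic. So
$\Gamma$ keeps these sequences exact, which proves \eqref{E:compare}.

Finally, $V^{N_\Delta}$ is a line of weight $\mu$. By
Theorem~\ref{T:borel} with $I=\Delta$, we have $\mu\in X^+$, and the right
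side of \eqref{E:compare} is one dimensional if $\nu=w\cdot\mu$ with
$\ell(w)=n$, and zero otherwise. By \eqref{E:coset}, the $w$ with
$w\cdot\mu\in X_J^+$ are exactly the elements of $\WJ$.
\end{proof}

\subsection{}
For generic $q$, the weights of a module are distinguished by the
$K_\alpha$, so $L_I(\lambda)$ is the usual simple module
$L_I^q(\lambda)$. If $\mu\in X^+$, then $L^q(\mu)$ is finite dimensional
\cite[5.10]{Jan1}, hence small. Theorem~\ref{T:small} thus contains the
first main result of \cite{UGA2}.

\begin{thm}\label{T:generic}
For generic $q$, every $J\subseteq\Delta$ and every $\mu\in X^+$, there
is an isomorphism of $\U_q(\lj)$-modules
\[
\opH^n(\U_q(\uj),L^q(\mu))\cong
\bigoplus_{\substack{w\in\WJ\\ \ell(w)=n}}L_J^q(w\cdot\mu).
\]
\end{thm}

\section{Roots of Unity}\label{S:Roots}

\subsection{}
Let $q=\zeta$ have finite order $l$, as in Section~\ref{SS:modules}. The
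closure of the bottom alcove is
\[
\overline C_\Z=\{\lambda\in X:\ 0\le\ip{\lambda+\rho}{\beta^\vee}\le l
\ \text{ for all }\beta\in\Phi^+\}.
\]
It contains a dominant weight exactly when $l\ge h-1$, where $h$ is the
largest Coxeter number of a simple factor of $\g$.

For $\lambda\in X_I^+$, let $L_I^\zeta(\lambda)$ be the simple integrable
module of type $1$ and highest weight $\lambda$ for Lusztig's divided
power algebra $U_\zeta(\mathfrak l_I)$; the subscript is dropped when
$I=\Delta$. It is finite dimensional, and its weights lie in
$\lambda-\mathbb NI$ and are permuted by $W_I$ (see \cite{APW} or
\cite[Chapter H]{Jan2}). They therefore lie in the convex hull of
$W_I\lambda$. We regard $L_I^\zeta(\lambda)$ as a weight $\U_I$-module
through the natural map $\U_I\to U_\zeta(\mathfrak l_I)$.

\begin{lem}\label{L:alcove}
\textup{(a)} $X^+\cap\overline C_\Z\subseteq\Omega_\Delta$.

\textup{(b)} If $\lambda\in X_I^+\cap\Omega_I$, then $L_I^\zeta(\lambda)$
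is small and $L_I^\zeta(\lambda)\cong L_I(\lambda)$.
\end{lem}

\begin{proof}
(a) Let $\mu\in X^+\cap\overline C_\Z$ and $\beta\in\Phi$, and let
$\delta$ be the dominant root conjugate to $\pm\beta$. Then
$|\ip\mu{\beta^\vee}|\le\ip\mu{\delta^\vee}$ and
$c_\Delta(\beta)=c_\Delta(\delta)=\ip\rho{\delta^\vee}$. The sum of the
two is at most $\ip{\mu+\rho}{\delta^\vee}\le l$.

(b) The module is small because $\Omega_I$ is convex and $W_I$-stable. On
its weights $|\ip{\,\cdot\,}{\alpha^\vee}|\le l-1$ for $\alpha\in I$, so
the divided powers $E_\alpha^{(j)}$ and $F_\alpha^{(j)}$ with $j\ge l$
act as zero. Those with $j<l$ come from $\U_I$. Every graded
$\U_I$-submodule is therefore a $U_\zeta(\mathfrak l_I)$-submodule, and
$L_I^\zeta(\lambda)$ is simple as a weight $\U_I$-module.
\end{proof}

\subsection{}
The second main result of \cite{UGA2} now follows, including the
boundary case $l=h-1$ and the weights on the upper wall of the alcove.

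\begin{thm}\label{T:root}
Suppose $\zeta$ has order $l\ge h-1$, with $l$ as in
Section~\ref{SS:modules}. For every $J\subseteq\Delta$ and every
$\mu\in X^+\cap\overline C_\Z$, there is an isomorphism of
$\U_\zeta(\lj)$-modules
\[
\opH^n(\U_\zeta(\uj),L^\zeta(\mu))\cong
\bigoplus_{\substack{w\in\WJ\\ \ell(w)=n}}L_J^\zeta(w\cdot\mu).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{L:alcove}, $L^\zeta(\mu)$ is a small simple $\U$-module, so
Theorem~\ref{T:small} applies. The summands $L_J(w\cdot\mu)$ are small,
so $w\cdot\mu\in X_J^+\cap\Omega_J$. Lemma~\ref{L:alcove}(b) identifies
them with the modules $L_J^\zeta(w\cdot\mu)$.
\end{proof}

The isomorphism preserves the grading by $X$, and divided powers of order
at least $l$ must act as zero on a small module. So it also respects the
action of Lusztig's algebra $U_\zeta(\lj)$.

\end{document}
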